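\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Regret-free truth-telling under maxmin rules:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Arribillaga, Bonifacio and Fernandez proved that, with $n$ agents and $m$
alternatives, neutral maxmin voting rules are always regret-free
truth-telling, while anonymous ones have this property exactly when
$n\geq m-1$ or $n$ divides $m-1$. We give a short, self-contained proof of
their theorem. A single construction replaces the four in the original
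argument: it covers both kinds of tie-breaking and both directions of the
characterization, and the two arithmetic conditions come out of one count.
The proof also shows that a maxmin rule is regret-free truth-telling if and
only if it is not obviously manipulable.
\end{abstract}

\section{Introduction}

A voting rule turns the rankings submitted by a group of agents into a
collective choice. When three or more alternatives can be chosen and rankings
are unrestricted, every rule other than a dictatorship sometimes rewards an
agent for lying \citep{gibbard,satterthwaite}. An agent who sees only the
winner, however, may never be able to conclude that she should have lied: a
report that would have helped her against some ballots consistent with that
winner might have hurt her against others. Rules for which this is always so
are called regret-free truth-telling.

\citet{abf}, henceforth ABF, study this property for several families of
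rules. Their Theorem~1, which is the subject of this paper, settles the case
of maxmin rules. These choose an alternative whose lowest rank among the
agents is as high as possible. With $n$ agents and $m$ alternatives, the
answer depends on how ties are resolved. If a designated agent resolves them,
the rule is always regret-free truth-telling. If a fixed order does, the rule
is regret-free truth-telling exactly when $n\geq m-1$ or $n$ divides $m-1$.

The proof in ABF builds a different profile for each of four tasks: necessity,
sufficiency when $n\geq m-1$, sufficiency when $n$ divides $m-1$, and the
neutral case. The last of these rests on two further claims, each of which
splits according to who breaks ties.

We show that one construction performs all four tasks. Suppose that an agent
has the outcome in position $k$, counting from the bottom. The other agents
share out the $m-k$ alternatives she prefers to it, and each ranks his share
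last. This pushes each of those alternatives into someone's lowest
$q=\lceil (m-k)/(n-1)\rceil$ positions. The theorem then reduces to comparing
$q$ with $k$. One always has $q\leq k$, the tie-breaking matters to the
construction only when $q=k$, and the arithmetic condition in the theorem says
precisely that $q=k$ has no solution with $k\geq 2$. The proof uses no outside
result.

\subsection{Related literature}

Regret-free truth-telling was introduced by \citet{fernandez} for matching
markets. In voting, as ABF point out, it is equivalent to immunity to
manipulation under the winner information of \citet{reijngoud} and
\citet{endriss}. \citet{conitzer} study dominating manipulations under other
forms of partial information.

The closest work is the original proof (ABF, Appendix A.1), and we keep three
of its ideas. The first is that a profitable lie must lower the outcome, and
hence raise something worse. The second is to punish the lie by having the
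other agents rank these two alternatives at the top. The third is to obtain
regret by swapping the first and last alternatives of the tie-breaking order.
Moreover, our construction adapts the one that ABF use when $n$ divides $m-1$,
which spreads the preferred alternatives over the lowest $(m-1)/n$ positions.
Our contribution is to use the least feasible depth $q$ instead, and to show
that comparing $q$ with $k$ decides every case. This makes the other three
constructions, and the case distinctions that come with them, unnecessary.

A different weakening of strategy-proofness, due to \citet{troyan}, rules out
only obvious manipulations. It has been applied to voting by \citet{aziz} and
\citet{ab}; see \citet{ikeda} and \citet{groups} for recent variants. The swap
just mentioned, together with a pigeonhole count like the one in our necessity
argument, already appears in the analysis of $k$-approval rules by
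\citet{aziz}.

Section~\ref{sec:prelim} sets out the model and the incentive property.
Section~\ref{sec:maxmin} states the theorem, explains the argument, and draws
a consequence for obvious manipulations. Section~\ref{sec:summary} collects
the cases in a table. The complete proof is in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model}

We follow the notation of ABF. There are $n\geq 2$ \emph{agents}, forming the
set $N$, and $m\geq 2$ \emph{alternatives}, forming the set $X$. A
\emph{preference} is a strict linear order on $X$, and $\mathcal{P}$ is the
set of preferences. We write $x\,P_i\,y$ when $P_i$ ranks $x$ above $y$, and
we display preferences as lists from best to worst. \emph{Positions} are
counted from the bottom, so the worst alternative has position $1$ and the
best has position $m$.

A \emph{profile} $P\in\mathcal{P}^n$ gives a preference to each agent. We
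write $P=(P_i,P_{-i})$ to separate agent $i$ from the \emph{subprofile} of the
others. A \emph{rule} is a map $f:\mathcal{P}^n\longrightarrow X$.

\subsection{Regret-free truth-telling}

A truthful agent regrets her report if, given the outcome she observes, some
lie might have done better and could not have done worse. The next definition
excludes this.

\begin{definition}\label{def:rf}
A rule $f$ is \textbf{regret-free truth-telling} if, whenever $i\in N$,
$P\in\mathcal{P}^n$ and $P_i'\in\mathcal{P}$ satisfy
$f(P_i',P_{-i})\,P_i\,f(P)$, some subprofile $P^\star_{-i}$ satisfies
\[
f(P_i,P^\star_{-i})=f(P)
\qquad\text{and}\qquad
f(P)\,P_i\,f(P_i',P^\star_{-i}).
\]
\end{definition}

\section{Maxmin rules}\label{sec:maxmin}

The \emph{minimal position} $mp(x,P)$ is the lowest position that any agent
gives to $x$ at $P$. The alternatives that maximize $mp(\cdot,P)$ are the
\emph{maxmin winners} at $P$.

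\begin{definition}
A \textbf{maxmin rule} chooses, at each profile $P$, the maxmin winner that
comes first in a tie-breaking order. The rule is
\begin{enumerate}[(i)]
\item \textbf{$\boldsymbol{A}$-maxmin} (anonymous) if this order is a fixed
strict order $\succ$ on $X$;
\item \textbf{$\boldsymbol{N}$-maxmin} (neutral) if this order is $P_d$ for a
fixed agent $d$, called the \textbf{tie-breaker}.
\end{enumerate}
\end{definition}

\begin{theorem}[ABF, Theorem 1]\label{thm:main}
\leavevmode
\begin{enumerate}[(i)]
\item For an $A$-maxmin rule, regret-free truth-telling holds if and only if
$n\geq m-1$ or $n$ divides $m-1$.
\item For an $N$-maxmin rule, regret-free truth-telling always holds.
\end{enumerate}
\end{theorem}

\begin{proof}
The argument is given in Appendix~\ref{app:proof}.
\end{proof}

Informally, the proof runs as follows. Let $a$ be the outcome and let $k$ be
its position for agent $i$. To profit from a lie, she must move $a$ below
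position $k$, and so she must lift some worse alternative $x$ to position $k$
or higher. Now let the others rank $a$ first and $x$ second, and push each
alternative she prefers to $a$ into someone's lowest $q$ positions, with $q$
as small as possible. If $q<k$, the truth elects $a$ and the lie elects
something worse. If $q=k$, the alternatives she prefers may tie with $a$ or
$x$. Under an $N$-maxmin rule this is harmless, because the tie-breaker is
then one of the others, who favor $a$ and $x$. Under an $A$-maxmin rule it can
be exploited, by choosing $x$ to be the alternative that loses every tie.

\begin{example}
Let $n=2$ and let ties be broken alphabetically.

With five alternatives, take $P_1:b,c,a,d,e$ and $P_2:a,d,b,c,e$. The outcome
is $a$, and the lie $P_1':b,c,d,a,e$ changes it to $b$. Here $k=3$ and $q=2$.
Against $P_2^\star:a,d,e,b,c$, the truth still elects $a$ but the lie elects
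$d$. So this lie gives agent $1$ no reason for regret.

With four alternatives, take $P_1:b,c,a,d$, so that $k=q=2$. Against
$P_2^\star:a,d,b,c$ the truth elects $a$. The lie $P_1':b,c,d,a$ elects $b$ or
$c$ whatever agent $2$ reports. So agent $1$ regrets the truth.
\end{example}

In the second half of the example the lie is better than $a$ against every
subprofile, and the proof shows that such a lie exists whenever the rule is
not regret-free truth-telling. To state the consequence, let $O(P_i)$ be the
set of outcomes $f(P_i,P_{-i})$ as $P_{-i}$ varies. Following \citet{troyan},
$P_i'$ is an \emph{obvious manipulation} at $P_i$ if, according to $P_i$,
either the worst element of $O(P_i')$ is better than the worst element of
$O(P_i)$, or the best element of $O(P_i')$ is better than the best element of
$O(P_i)$.

\begin{corollary}\label{cor:nom}
A maxmin rule is regret-free truth-telling if and only if it admits no obvious
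manipulation.
\end{corollary}

\begin{proof}
Suppose that the rule is not regret-free truth-telling. By
Theorem~\ref{thm:main}, it is an $A$-maxmin rule for which the condition in
(i) fails. The necessity part of Appendix~\ref{app:proof} then gives $P_i$,
$P_i'$ and $a\in O(P_i)$ such that $P_i$ ranks all of $O(P_i')$ above $a$.
This is an obvious manipulation.

Conversely, let $P_i'$ be an obvious manipulation at $P_i$. The set $O(P_i)$
contains the top of $P_i$, since an alternative that everyone ranks first is
chosen. So it is the worst element $a$ of $O(P_i)$ that is improved upon, and
$P_i'$ yields something better than $a$ against every subprofile.
Definition~\ref{def:rf} therefore fails at any $(P_i,P_{-i})$ with outcome
$a$.
\end{proof}

\section{Summary}\label{sec:summary}

Table~\ref{tab:summary} lists the cases that can arise when an agent has a
profitable lie and ranks the truthful outcome in position $k$. The last row
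occurs only if $n<m-1$ and $n$ does not divide $m-1$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|l|}
\hline
Depth & Rule & \multicolumn{1}{c|}{Conclusion}\\
\hline\hline
$q<k$ & $A$- or $N$-maxmin & no regret, whatever the tie-breaking\\
\hline
$q=k$ & $N$-maxmin & no regret, since another agent breaks ties\\
\hline
$q=k$ & $A$-maxmin & regret for some preference\\
\hline
\end{tabular}
\caption{\emph{The cases in the proof, with $q=\lceil (m-k)/(n-1)\rceil$.}}
\label{tab:summary}
\end{table}

\appendix

\section{Appendix}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:proof}

Call an integer $k\geq 2$ \emph{critical} if $n(k-1)<m-1<nk$. There is one
exactly when $(m-1)/n$ exceeds $1$ and is not an integer, that is, exactly
when the condition in (i) fails.

\medskip
\noindent\textbf{The construction.}
Let $P_i$ rank $a$ in position $k<m$, and let $x$ be an alternative below $a$.
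Let $Y$ be the set of the $m-k$ alternatives above $a$, and put
$q=\lceil (m-k)/(n-1)\rceil$. Then $q=k$ means $(n-1)(k-1)<m-k\leq(n-1)k$, so
\begin{equation}\label{eq:crit}
q=k \quad\Longleftrightarrow\quad k\text{ is critical}.
\end{equation}
Split $Y$ into possibly empty sets $Y_j$, one for each $j\neq i$, with at most
$q$ elements each. Let $P_j^\star$ rank $a$ first, $x$ second, and the members
of $Y_j$ last:
\[
P_j^\star:\ a,\ x,\ \ldots,\ Y_j .
\]
Against $P^\star_{-i}$, two properties are immediate.
\begin{enumerate}[(a)]
\item Whatever $i$ reports, each member of $Y$ has minimal position at most
$q$.
\item If $i$ reports $P_i$, then $a$ has minimal position $k$, and each
alternative below $a$ in $P_i$ has a smaller one.
\end{enumerate}

\noindent\textbf{Necessity in (i).}
Let $f$ be $A$-maxmin and let $k$ be critical; note that $k<m$. Let $a$ and
$x$ be the first and last alternatives of $\succ$. Take $P_i$ with $a$ in
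position $k$ and $x$ in position $k-1$, and let $P_i'$ swap these two. By
\eqref{eq:crit}, (a) and (b), $a$ is a maxmin winner at $(P_i,P^\star_{-i})$,
so it is chosen there.

Now let $i$ report $P_i'$ against any subprofile. At most $n(k-1)\leq m-2$
alternatives have minimal position below $k$, so some alternative other than
$x$ has minimal position at least $k$. Since $x$ has minimal position at most
$k$ and loses every tie, the outcome is not $x$. As the outcome has minimal
position at least $k$, it lies above $x$ in $P_i'$, hence in $Y$. Thus $P_i'$
always yields something better than $a$, and Definition~\ref{def:rf} fails at
$(P_i,P^\star_{-i})$.

\medskip
\noindent\textbf{Sufficiency in (i), and (ii).}
Let $f$ be a maxmin rule, and assume that $f$ is $N$-maxmin or that no integer
is critical. Let $P'=(P_i',P_{-i})$, $a=f(P)$ and $b=f(P')$, and suppose that
$b\,P_i\,a$. Let $k<m$ be the position of $a$ in $P_i$, and define $Y$ and $q$
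as above. Agent $i$ ranks each $y\in Y$ above position $k$, and yet $a$ is
chosen at $P$. Hence, for each $y\in Y$:
\begin{enumerate}
\item[(c)] $mp(y,P)\leq mp(a,P)\leq k$, and $mp(y,P)$ is the position of $y$
for some agent other than $i$.
\item[(d)] If $mp(y,P)=mp(a,P)$, then $i$ is not the tie-breaker.
\end{enumerate}

\noindent\emph{Step 1: $P_i'$ ranks $a$ below position $k$.}
Otherwise,
\[
mp(a,P')\ \geq\ mp(a,P)\ \geq\ mp(b,P)\ \geq\ mp(b,P')\ \geq\ mp(a,P'),
\]
where the first inequality holds because $i$ has not lowered $a$, the next two
follow from (c), and the last holds because $b=f(P')$. So $a$ and $b$ are
maxmin winners at both profiles. By (d), the tie-breaking order is the same at
both. It cannot favor $a$ at $P$ and $b$ at $P'$, a contradiction.

Consequently $k\geq 2$, and the $k-1$ alternatives below $a$ in $P_i$ cannot
all remain below position $k$ in $P_i'$. Let $x$ be one that does not, and
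build $P^\star_{-i}$ with this $x$.

\medskip
\noindent\emph{Step 2: $q\leq k$, and if $q=k$ then an agent other than $i$
breaks ties.}
Let $r=\max_{y\in Y}mp(y,P)$. By (c), the lowest $r$ positions of the other
$n-1$ agents contain all of $Y$, so $q\leq r\leq mp(a,P)\leq k$. If $q=k$,
then $k$ is critical by \eqref{eq:crit}, so $f$ is $N$-maxmin. Also
$r=mp(a,P)$, so by (d) the tie-breaker is not $i$.

\medskip
\noindent\emph{Step 3: $P^\star_{-i}$ satisfies Definition~\ref{def:rf}.}
Against $P^\star_{-i}$, no member of $Y$ is chosen if $a$ or $x$ has minimal
position at least $k$. Indeed, by (a) and Step 2, a member of $Y$ can at best
tie with that alternative, and then the tie-breaker is some $j\neq i$, who
ranks $a$ and $x$ above $Y$. Together with (b), this gives
$f(P_i,P^\star_{-i})=a$. At $(P_i',P^\star_{-i})$, the minimal position of $x$
is at least $k$, because $m-1\geq k$, while that of $a$ is below $k$ by
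Step 1. So the outcome there is outside $Y\cup\{a\}$, which means that
$a\,P_i\,f(P_i',P^\star_{-i})$. \hfill$\square$

\end{document}
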